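\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
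\newcommand{\rJ}{\mathrm{J}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\disc}{disc}

\title{Coble duality for reduced curves of genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth genus 2 curve in characteristic different from 2, the moduli space of rank 3 bundles with trivial determinant is known to be a double cover of $\bP^8$ whose branch locus is dual to the Coble cubic. We construct the double cover and the cubic over $\bZ$ for all curves $y^2+hy+f=0$, with arbitrary singularities. In every characteristic, the branch locus is the dual of the cubic if and only if the curve is reduced. For a smooth curve in characteristic 2, the reduced branch locus is the Coble cubic of the Frobenius twist, and its dual is never the original cubic.
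\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be an algebraically closed field, and let $C\subset\bP(1,1,3)$ be the curve
\begin{equation}\label{eqn:curve}
y^2+h(u_0,u_1)y+f(u_0,u_1)=0,
\end{equation}
where $h$ and $f$ are binary forms of degrees $3$ and $6$. When $C$ is smooth and $\bk=\bC$, it determines a hypersurface in each of two dual projective spaces. The surface $\rJ^1(C)$ of degree $1$ line bundles embeds in $|3\Theta|^*\cong\bP^8$, where it is the singular locus of the Coble cubic \cite{coble,beauville}. The moduli space $\SU_3(C)$ of semistable rank $3$ bundles with trivial determinant is a double cover of $|3\Theta|$ branched along a sextic \cite{laszlo}. Ortega \cite{ortega} and Nguyen \cite{minh} proved Dolgachev's conjecture that the sextic is the projective dual of the cubic.

Rains and Sam used trivectors in nine variables to extend this duality to smooth curves in every characteristic other than $2$ \cite[Theorem 5.4]{RS1}. In characteristic $2$, they showed that the tangent hyperplanes of the Coble cubic still sweep out the branch locus, and that the sextic is the square of a Pfaffian cubic \cite[Proposition 5.2, Remark 5.8]{RS1}. For smooth curves, a cubic with singular locus $\rJ^1(C)$ is known to exist in all characteristics \cite{RS2,FR}, and its uniqueness among $\rJ(C)[3]$-invariant cubics is noted in \cite[Remark 5.5]{RS1} away from characteristic $3$. Degenerations of the embedded Jacobian were studied by Gruson and Sam \cite{GS}. On the side of vector bundles, Belkale and Gibney \cite{BG} extended $\SU_3(C)$ to complex stable curves by taking Proj of the ring of generalized theta functions. The behavior of the sextic double cover at the boundary is considered, through Chern classes, in \cite[\S 5.2]{BGK}.

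In this paper we remove the hypotheses on both the singularities and the characteristic. The curves \eqref{eqn:curve} include all integral Gorenstein curves of arithmetic genus $2$, and all stable curves of genus $2$ without a separating node. We define $\SU_3(C)$ as in \cite{BG} and show that it is always a double cover of $\bP^8$ branched along a sextic $D_C$. If $C$ is reduced, exactly one cubic $Y_C$ is singular along the image of its Jacobian. We give a formula for $Y_C$ and determine its singular locus. The main result (Theorem~\ref{thm:main}) is that \emph{the support of $D_C$ is the projective dual of $Y_C$ if and only if $C$ is reduced}, and that the reverse duality then holds if and only if the characteristic is not $2$. For a smooth curve in characteristic $2$, dualizing $Y_C$ once gives the Coble cubic of the Frobenius twist of $C$, and dualizing twice never returns $Y_C$ (Theorem~\ref{thm:frobenius}). For complex curves with a separating node there is no such double cover (Remark~\ref{rmk:sep}). Appendix~\ref{sec:comparison} identifies $\SU_3(C)$, for integral $C$, with a normalized moduli space of sheaves.

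We do not use trivectors or Weierstrass points. Instead, we degenerate every curve to the ribbon $y^2=0$, where theta functions become invariants of two $3\times3$ matrices. This gives integral models of both hypersurfaces. The complex duality theorem, which we take as known, becomes a polynomial identity between them. What remains are open conditions, and we check these on three explicit curves.

\section{Invariant theory of two $3\times3$ matrices}\label{sec:inv}

Let $I=\bk[\fsl_3\oplus\fsl_3]^{\SL_3}$. Given traceless matrices $X_0,X_1$, write
\[
\det(1+\lambda_0X_0+\lambda_1X_1)=1+q+g,\qquad
q=\sum_{i=0}^2q_i\lambda_0^{2-i}\lambda_1^i,\quad g=\sum_{i=0}^3g_i\lambda_0^{3-i}\lambda_1^i.
\]
Let $X^\#$ denote the adjugate of $X$, and put
\[
v=2q_0q_2-\Tr(X_0^2X_1^2),\qquad
w=\Tr(X_0^\#X_1^\#X_0X_1)=\Tr(X_0^2X_1^2X_0X_1)+q_0q_1q_2.
\]
The group $\GL_2$ acts on pairs by linear substitution. It acts on $v$ by a character, because $3v=4q_0q_2-q_1^2+\frac12\Tr([X_0,X_1]^2)$ over $\bQ$.

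\begin{proposition}\label{prop:nakamoto}
The eight invariants $q_i,g_i,v$ are algebraically independent, and $I$ is a free $\bk[q,g,v]$-module with basis $1,w$.
\end{proposition}

\begin{proof}
For pairs of arbitrary matrices, the invariant ring is free with basis $1$, $\Tr(X_0^2X_1^2X_0X_1)$ over the polynomial ring on $\Tr(X_0^2X_1^2)$ and the nine nonconstant coefficients of $\det(1+\lambda_0X_0+\lambda_1X_1)$. This is due to Teranishi in characteristic $0$ and to Nakamoto \cite{nakamoto} in general; see also \cite[\S 4]{DD}. The coordinate ring of pairs has a good filtration \cite{donkin}, so it has no higher $\SL_3$-cohomology. Hence the Koszul resolution given by $\Tr X_0,\Tr X_1$ stays exact when we take invariants.
\end{proof}

Below, $\deg$ is the total degree on $\bk[q,g,v]$, with all eight variables of degree $1$. Consider the following pair, in which all letters are indeterminates:
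\begin{equation}\label{eqn:arc}
X_0=\begin{pmatrix}0&\alpha/t&\beta_0/t\\0&0&\beta_1/t\\1&0&0\end{pmatrix},\qquad
X_1=\begin{pmatrix}0&0&\beta_1/t+\epsilon\\ \alpha'/t&0&\beta_2/t\\0&-1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:pole}
Let $\phi_1,\phi_2\in\bk[q,g,v]$. On a generic $\GL_2$-translate of \eqref{eqn:arc}, the invariant $\phi_1+\phi_2w$ has pole order $\max(2\deg\phi_1,\,2\deg\phi_2+5)$ at $t=0$.
\end{lemma}

\begin{proof}
On \eqref{eqn:arc}, each of $q,g,v$ has a double pole, and the coefficients of $t^{-2}$ are
\[
-\alpha\alpha'\lambda_0\lambda_1,\qquad
\alpha\lambda_0^2(\beta_1\lambda_0+\beta_2\lambda_1)-\alpha'\lambda_1^2(\beta_0\lambda_0+\beta_1\lambda_1),\qquad
\beta_1^2-\beta_0\beta_2-\alpha\alpha'\epsilon.
\]
These triples are dense in the subspace $q_0=q_2=0$ of $\bA^8$, whose $\GL_2$-translates are dense. So on a generic translate the eight leading coefficients are algebraically independent, and $\phi_i$ has pole order $2\deg\phi_i$.

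The sextic $w$ vanishes when both matrices have last row zero, since then $X_1^\#X_0=0$. So it has pole order at most $5$ on any translate. If $\beta_0=\beta_2=0$, then $X_0X_1$ is diagonal with entries $(\delta_1,\delta_2,\delta_3)=(\alpha\alpha'/t^2,-\beta_1/t,\beta_1/t+\epsilon)$, and $X_1X_0$ is diagonal with entries $(\delta_3,\delta_1,\delta_2)$. In this case
\begin{equation}\label{eqn:w}
w=\delta_1^2\delta_2+\delta_2^2\delta_3+\delta_3^2\delta_1,
\end{equation}
so the generic pole order is exactly $5$. Since $5$ is odd, the leading terms of $\phi_1$ and $\phi_2w$ cannot cancel.
\end{proof}

Write $w^2-aw+b=0$ with $a,b\in\bk[q,g,v]$.

\begin{lemma}\label{lem:quintic}
The polynomial $a^2-4b$ is nonzero, vanishes at the origin, and has degree at most $5$. In characteristic different from $2$, it is irreducible of degree $5$.
\end{lemma}

\begin{proof}
Since $aw-b=w^2$ has pole order $10$, Lemma~\ref{lem:pole} gives $\deg a\le2$ and $\deg b=5$. Transposing both matrices fixes $q,g,v$ and changes \eqref{eqn:w} to $\delta_1\delta_2^2+\delta_2\delta_3^2+\delta_3\delta_1^2$. So transposition is a nontrivial covering involution $w\mapsto\bar w$, and $a^2-4b=(w-\bar w)^2$. This proves the first statement.

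Suppose that $2\ne0$. Then $a^2-4b$ is squarefree because $I$ is normal. Its zero set is the image of the semisimple pairs which are conjugate to their transposes. We claim that such a pair is self-adjoint for a nondegenerate symmetric form. If the pair is simple, the conjugating matrix is symmetric or skew by Schur's lemma, and it cannot be skew since its size is odd. Otherwise, the simple summands have size at most $2$. For a simple pair of size $2$, self-adjointness imposes two linear conditions on the three-dimensional space of symmetric forms, and any nonzero solution is nondegenerate. This proves the claim. The zero set is therefore the image of the vector space of symmetric pairs, so it is irreducible.
\end{proof}

\section{Theta functions on a genus $2$ curve}\label{sec:theta}

Put $x=u_1/u_0$, and let $h_i,f_i$ be the coefficients of $x^i$ in $h(1,x),f(1,x)$. Let $\cC$ be the universal curve \eqref{eqn:curve} over $R=\bZ[h_0,\dots,h_3,f_0,\dots,f_6]$. Rescaling $y$ defines a grading, which we call the \emph{weight}, in which $h_i$ has weight $1$ and $f_i$ has weight $2$. Each curve is a flat double cover $\pi\colon C\to\bP^1$, and $\omega_C=\cO_C(1)$. We will use the three curves
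\[
C_0\colon y^2=0,\qquad C_1\colon y^2+u_0^3y=0,\qquad C_2\colon y^2+u_0^5u_1=0.
\]
Every nonreduced curve \eqref{eqn:curve} is isomorphic to $C_0$. We say that $C$ \emph{degenerates} to $C'$ if there is a curve \eqref{eqn:curve} over $\bk[t]$ which has fiber $C'$ at $t=0$ and differs from $C$ by a change of coordinates over $\bk[t^{\pm1}]$.

\begin{lemma}\label{lem:degen}
Every curve degenerates to $C_0$. A reduced curve degenerates to $C_1$, unless the characteristic is $2$ and $h=0$, in which case it degenerates to $C_2$.
\end{lemma}

\begin{proof}
For the first statement, use $(th,t^2f)$. If $\pi$ is \'etale over some point, choose coordinates with $h_0=1$ and $f_0=0$, and use $(h(tx),f(tx))$. For any other reduced curve, the characteristic is $2$, $h=0$, and $df/dx\ne0$. Choose coordinates with $f_0=0$ and $f_1=1$, and use $t^{-2}f(t^2x)$.
\end{proof}

Let $\Bun(C)$ be the stack of rank $3$ vector bundles $E$ on $C$ with trivialized determinant. Let $\cL$ be the line bundle $\det\RG(E)^{-1}$, normalized to be trivial at $E=\cO^3$. Define
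\[
A_n(C)=\rH^0(\Bun(C);\cL^n),\qquad A(C)=\bigoplus_{n\ge0}A_n(C),\qquad \SU_3(C)=\Proj A(C),
\]
and put $\cA=A(\cC)$. For smooth $C$ this is the usual moduli space, since the unstable bundles have codimension at least $2$. We will use two facts about smooth curves from \cite[Proposition 3.4, Corollary 3.5]{RS1}: the theta map $\SU_3(C)\to|3\Theta|$ is surjective, and $A_n(C)$ has dimension
\[
N_n=\binom{n+8}{8}+\binom{n+5}{8}.
\]

The stack $\Bun(\cC)$ is smooth over $R$. If $E(m)$ is globally generated, two general sections are everywhere independent, and they give an extension
\[
0\to\cO_C(-m)^2\to E\to\cO_C(2m)\to0.
\]
These extensions form a vector space, so $\Bun(C)$ is irreducible and $A(C)$ is a normal domain. For $m=2$, the extensions form an affine space $W$ over $R$. It dominates every fiber $\Bun(C)$, because $\cO_C(2)$ is globally generated with $\rH^1=0$. Trivializing $\cL$ on $W$, we regard $A_n(C)$ as a subspace of $\bk[W]$.

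On the analogous stack $\Bun(\bP^1)$, the line bundle $\det\RG(E(j))^{-1}$ does not depend on $j$. For $j=-1$ it has a canonical section $\zeta$, which is nonzero exactly at the trivial bundle. A bundle on $C_0$ is an extension of its restriction $E_0$ to $\bP^1$ by $E_0(-3)$. So $\zeta^2$ defines an element $z\in A_1(C_0)$.

Conversely, given $E_0$ and $\xi\in\rH^1(\bP^1;\fsl(E_0)(-3))$, twisting $\pi^*E_0$ by the cocycle $1+y\xi$ gives a point of $\Bun(C_0)$. Every bundle with $z\ne0$ arises in this way from $E_0=\cO^3$. In that case Serre duality identifies $\xi$ with a linear map $\rH^0(\cO(1))\to\fsl_3$, that is, with the pair $X_i=\xi(u_i)$. So $s\mapsto s/z^n$ embeds $A_n(C_0)$ in $I$.

\begin{lemma}\label{lem:ribbon}
The image of $A_n(C_0)$ is contained in the $N_n$-dimensional space of invariants $\phi_1+\phi_2w$ with $\deg\phi_1\le n$ and $\deg\phi_2\le n-3$.
\end{lemma}

\begin{proof}
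Let $\bu=(u_0,u_1,0)^T$ and $\bu'=(u_1,-u_0,0)$, and let $\be_i$ be the standard column vectors. On $\bP^1\times\bA^1$, consider the elementary modification $\cE=\cO^3+t^{-1}\bu\,\cO(-1)$. It is a vector bundle with trivial determinant, and $\cE/\cO^3$ is $\cO_{\bP^1}(-1)$, supported at $t=0$. Hence $\zeta(\cE)$ has a simple zero at $t=0$.

The traceless matrices $t^{-1}\bu\bu'$, $t^{-1}\bu\be_3^T$, $\be_3\bu'$, $\be_1\be_3^T$ kill $\bu$, and they are sections of $\fsl(\cE)(j)$ for $j=2,1,1,0$, respectively. Multiply them by the elements of $\rH^1(\cO(-3-j))=\rH^0(\cO(j+1))^*$ whose values on the monomials $u_0^{j+1},\dots,u_1^{j+1}$ are
\[
(-\alpha,0,0,\alpha'),\qquad(\beta_0,\beta_1,\beta_2),\qquad(0,1,0),\qquad(0,\epsilon),
\]
and let $\xi$ be the sum. We get a map $\bA^1\to\Bun(C_0)$ which is given by \eqref{eqn:arc} for $t\ne0$, and along which $z$ has a double zero. So $s/z^n$ has pole order at most $2n$ on \eqref{eqn:arc}. The same holds on its $\GL_2$-translates, since these are induced by automorphisms of $C_0$. Now apply Lemma~\ref{lem:pole}.
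\end{proof}

\begin{proposition}\label{prop:ring}
For every curve $C$, we have $\cA\otimes_R\bk=A(C)$. Furthermore,
\[
\cA=R[z,q_0,q_1,q_2,g_0,\dots,g_3,v,w]/(w^2-aw+b),
\]
where the first nine generators lie in $\cA_1$, $w\in\cA_3$, and $a,b$ are forms of degrees $3,6$ in the first nine. The generators $z,q_i,g_i,v,w$ have weights $0,-2,-3,-4,-6$. On $C_0$, after setting $z=1$, they become the invariants of \S\ref{sec:inv}.
\end{proposition}

\begin{proof}
Let $O$ be an $R$-algebra which is a DVR, with fraction field $K$ and residue field $\kappa$. The special fiber of $\Bun(\cC_O)$ is a prime divisor, and the order of a section along it can be computed on $W$. So
\[
A_n(\cC_O)=A_n(\cC_K)\cap O[W].
\]
In particular, the limit in $\kappa[W]$ of a finite-dimensional subspace of $A_n(\cC_K)$ lies in $A_n(\cC_\kappa)$. By Lemmas~\ref{lem:degen} and \ref{lem:ribbon}, we get $\dim A_n(C)\le N_n$ for all $C$.

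Equality holds for the generic curve, which therefore defines a rational map from $\Spec R$ to a Grassmannian of $N_n$-dimensional spaces of polynomials on $W$. By the previous paragraph, its limit along any DVR is $A_n(\cC_\kappa)$, which depends only on the center of the DVR. So the closure of the graph is finite and birational over $\Spec R$, and the rational map is a morphism. Thus the spaces $A_n(C)$ are the fibers of a subbundle of $R[W]$. This subbundle is $\cA_n$, because regularity on $\Bun(\cC)$ can be tested in codimension $1$.

It follows that equality holds in Lemma~\ref{lem:ribbon}. As this is true in every characteristic, the invariants $1,q_i,g_i,v$ lift to homogeneous elements of $\cA_1$, and $w$ lifts to $\cA_3$. Their weights are as stated, since rescaling $y$ rescales $\xi$ inversely. The map
\[
\Sym^n\cA_1\oplus w\Sym^{n-3}\cA_1\to\cA_n
\]
of graded projective $R$-modules is an isomorphism at $C_0$ in every characteristic. By the graded Nakayama lemma, it is an isomorphism.
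\end{proof}

We write $\bP(V)$ for the space of lines in $V$. Put $\Delta=a^2-4b$, and let $\Delta_C$ be its specialization to $C$. The terms of $\Delta_C$ of highest weight in the nine variables form $\Delta_{C_0}$. So Lemma~\ref{lem:quintic} gives the following.

\begin{corollary}\label{cor:double}
For every $C$, the map $\theta\colon\SU_3(C)\to\bP(A_1(C)^*)\cong\bP^8$ is finite, flat and separable of degree $2$, branched along the sextic $D_C=\{\Delta_C=0\}$. The support of $D_{C_0}$ strictly contains the hyperplane $z=0$. In characteristic different from $2$, $\Delta_{C_0}/z$ is irreducible.
\end{corollary}

Finally, let $L$ be an \emph{acyclic} line bundle on $C$, meaning that $\rH^0(L)=\rH^1(L)=0$. Since $\det E$ is trivial, $\det\RG(E\otimes L)^{-1}\cong\cL$; to see this, write $L$ as a difference of effective Cartier divisors. The canonical section of this determinant gives $\theta_L\in A_1(C)$, which we normalize to be $1$ at the trivial bundle. This construction works in families. Let
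\[
Z_C\subset\bP(A_1(C))
\]
be the closure of the set of points $[\theta_L]$. If $C$ is smooth, then $A_1(C)=\rH^0(\rJ^1(C);3\Theta)^*$, and $Z_C$ is $\rJ^1(C)$ in its embedding by $|3\Theta|$.

\section{The Coble cubic}\label{sec:cubic}

Over $\bC$, the equations of the Jacobian in $\bP^8$ can be expressed through the minors of a symmetric $4\times4$ matrix. This goes back to Baker \cite{baker}; see also \cite{grant}. We need a version which is valid over $\bZ$.

Let $Q=\sum_{i\le j}Q_{ij}r_ir_j$ be a quadratic form in $r=(r_0,\dots,r_4)$. Let $B_Q$ be its Hessian matrix, and let $\disc Q=\frac12\det B_Q$. The \emph{vertex} of $Q$ is the subspace on which $Q$ and its partial derivatives vanish. Define a vector $\sigma(Q)$ by
\[
\sigma_i(Q)=Q_{jk}Q_{lm}+Q_{jl}Q_{km}+Q_{jm}Q_{kl},
\]
where $j<k<l<m$ are the indices other than $i$. Given a $2\times2$ matrix $\mu$ of linear forms in $r$, define a vector $\nu(\mu)$ by requiring that $\ell\wedge\mu_{11}\wedge\mu_{12}\wedge\mu_{21}\wedge\mu_{22}=\ell(\nu(\mu))\,r_0\wedge\dots\wedge r_4$ for all linear forms $\ell$. Put
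\[
\Phi(Q,r)=\frac{Q(2r+\sigma(Q))-\disc Q}{4},\qquad
\rho(\mu)=\frac{\nu(\mu)-\sigma(\det\mu)}{2}.
\]
Note that $\mu$ vanishes at $\nu(\mu)$, and that $\rho(\mu)-\rho(\mu^T)=\nu(\mu)$.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}[\rm (a)]
\item $\Phi$ and $\rho$ have integer coefficients.
\item If $\disc Q\ne0$, the affine quadric $\Phi(Q,-)=0$ is smooth.
\item $\Phi$ and all of its first derivatives vanish at $(\det\mu,\rho(\mu))$.
\item Suppose that $\mu(\eta)=0$. At $(\det\mu,\rho(\mu)+\eta)$, the derivative of $\Phi$ in the direction of a quadratic form $Q'$ is $t(t+1)Q'(\nu(\mu))$ if $\eta=t\nu(\mu)$, and it is $Q'(\eta)$ if $\mu$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\det\mu+\ell^2$, with $\mu$ and $\ell$ generic over $\bZ$, and write $\nu=\nu(\mu)$. By the Cauchy--Binet formula, $B_{\det\mu}^\#=\nu\nu^T$, so $\disc Q=\ell(\nu)^2$. Modulo $2$, the matrix $B_Q=B_{\det\mu}$ is alternating and its $4\times4$ Pfaffians are the $\sigma_i(Q)$. Hence $\nu\equiv\sigma(Q)\pmod2$. With $r'=r-\frac12(\nu-\sigma(Q))$, we get
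\[
\Phi(Q,r)=\det\mu(r')+\ell(r')\bigl(\ell(r')+\ell(\nu)\bigr).
\]
Every form over an algebraically closed field, including $\overline{\bF}_2$, can be written as $\det\mu+\ell^2$. This proves (a) and (b).

We may check (c) over $\bQ$, using $Q$ and $\nu=2r+\sigma(Q)$ as coordinates. Then $4\Phi=Q(\nu)-\disc Q$. At the given point, $B_Q\nu=0$, and the derivative of $4\Phi$ in the direction $Q'$ is $Q'(\nu)-\frac12\Tr(\nu\nu^TB_{Q'})=0$.

By (c), the derivative in (d) is $Q'(\eta)+\lambda(\eta)$ for a linear form $\lambda$. It vanishes at $\eta=-\nu$, by (c) applied to $\mu^T$. This gives the first formula. Now let $\mu$ be symmetric, and add $\epsilon\left(\begin{smallmatrix}0&\ell\\-\ell&0\end{smallmatrix}\right)$ to it, where $\epsilon^2=0$. This fixes $\det\mu$ and changes $\rho(\mu)$ by $\pm\epsilon\,\mu_{11}\wedge\mu_{12}\wedge\mu_{22}\wedge\ell$. By (c), $\lambda$ kills all of these vectors. They span the kernel of $\mu$ when its three entries are independent. The remaining pairs $(\mu,\eta)$ are limits of such pairs.
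\end{proof}

Embed $\bP(1,1,3)$ in $\bP^4$ by $r_i=u_0^{3-i}u_1^i$ for $i\le3$ and $r_4=y$. The image is the cone $\Sigma$ over a twisted cubic, and it is cut out by the net of quadrics
\[
P=p_0(r_0r_2-r_1^2)+p_1(r_0r_3-r_1r_2)+p_2(r_1r_3-r_2^2).
\]
The Hessian determinant of $P$ in $r_0,\dots,r_3$ is $d^2$, where $d=p_0p_2-p_1^2$. The quadrics containing $C$ are
\[
Q_{e,p}=e\Bigl(r_4^2+r_4\sum_ih_ir_i+\sum_if_ir_{\lfloor i/2\rfloor}r_{\lceil i/2\rceil}\Bigr)+P,
\]
and we identify $(e,p)$ with $Q_{e,p}$. For $Q=Q_{1,p}$, the functions $\sigma_0,\dots,\sigma_3$ and $\sigma_4-d$ have degree at most $1$ in $p$. Both $Q(\sigma)$ and $\disc Q$ have quartic part $d^2$. So $\Phi(Q_{1,p},r)$ has degree $3$ in $(p,r)$, and we define
\begin{equation}\label{eqn:F}
F(e,p,r)=e^3\,\Phi(Q_{1,p/e},\,r/e)\in R[e,p,r].
\end{equation}
This cubic has degree $2$ in $r$, with quadratic part $Q_{e,p}(r)$. In particular, the hypersurface $Y_C=\{F_C=0\}$ contains $\bP^4=\{e=p=0\}$, and $\Sing(Y_C)\cap\bP^4=C$. Substituting our three curves gives
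\begin{equation}\label{eqn:three}
\begin{split}
F_{C_0}&=er_4^2+dr_4+P,\\
F_{C_1}&=F_{C_0}+er_0r_4+dr_0-p_1p_2r_1-p_2^2r_2,\\
F_{C_2}&=F_{C_0}+er_0r_1+p_1p_2^2.
\end{split}
\end{equation}
Give $e$, $p_i$, $r_i$ ($i\le3$), $r_4$ the weights $0,2,3,4$. Then $F$ has weight $8$, and $F_{C_0}$ is the part of $F_C$ of highest weight. Since $F_{C_0}$ is irreducible, $Y_C$ is always integral.

Next, let $M$ be a $2\times2$ matrix of binary cubics with $\Tr M=h$ and $\det M=f$. We view $\mu=y+M$ as a matrix of linear forms in $r$, so that $\det\mu=Q_{1,p}$ for some $p$. Let $L_M$ be the sheaf $\cO_{\bP^1}(-1)^2$ with $y$ acting by $-M$. It is a line bundle on $C$ exactly when $\mu$ vanishes nowhere on $C$, and every acyclic line bundle has this form.

This section has three main results, which we prove after looking at two examples.

\begin{proposition}\label{prop:basis}
There is a homogeneous basis of $\cA_1$ in which, whenever $L_M$ is a line bundle, $\theta_{L_M}$ has coordinates $(e,p,r)=(\det\mu,\rho(\mu))$.
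\end{proposition}

We use this basis to regard $Y_C$ as a hypersurface in $\bP(A_1(C))$.

\begin{proposition}\label{prop:unique}
If $C$ is reduced, then $Z_C$ spans $\bP^8$, and $Y_C$ is the only cubic which is singular along $Z_C$.
\end{proposition}

\begin{proposition}\label{prop:sing}
If $C$ is reduced, then $\Sing(Y_C)$ is, as a set, the union of $Z_C$ and one plane $\Pi_c$ for each singular point $c$ of $C$.
\end{proposition}

\begin{example}\label{ex:1}
On $C_1$, take $s\ne0$, put $\ell_i=tr_i+sr_{i+1}$, and let
\[
\mu=\begin{pmatrix}r_4+r_0-\ell_1&\ell_0\\ r_1-\ell_2&r_4+\ell_1\end{pmatrix}.
\]
Then $p=(t^2+s,st,s^2)$, and the two vectors $\rho(\mu),\rho(\mu^T)$ are
\[
(-s^3,\ s^2t,\ -st^2-s^2,\ t^3+2st,\ 0)\quad\text{and}\quad(s^3,\ -s^2t,\ st^2,\ -t^3-st,\ -s^3)
\]
in some order. With $\ell=t+sx$, the restrictions of $\mu$ to the two components of $C_1$ are $(1,x)^T(1-x\ell,\ell)$ and $(\ell,x\ell-1)^T(-x,1)$. So $\mu$ vanishes nowhere, and it maps $C_1$ onto a curve of bidegree $(1,2)+(2,1)$ on the quadric of singular matrices.
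\end{example}

\begin{example}\label{ex:2}
On $C_2$ in characteristic $2$, take $s\neq0$, put $\ell_i=s(t^2r_i+r_{i+1})$, and let
\[
\mu=\begin{pmatrix}r_4+tr_0+\ell_1&\ell_0\\ \ell_2+r_0/s&r_4+tr_0+\ell_1\end{pmatrix}.
\]
The off-diagonal entries have no common zero on $C_2$, and $\mu$ maps $C_2$ onto a smooth conic. Here $p=(s^2t^4,s^2t^2,s^2)$. With $e=1$ and this $p$, the equations $\nabla F_{C_2}=0$ have only one solution, so Lemma~\ref{lem:Phi}(c) gives
\[
\rho(\mu)=(s^3,\ s^3t^2,\ s^3t^4+s^2t,\ s^3t^6+s^2t^3+s,\ s^3t).
\]
The derivatives of $p$ with respect to $s$ and $t$ vanish, and those of $\rho(\mu)$ span the two-dimensional kernel of $\mu$.
\end{example}

In both examples, the forms $\det\mu$ sweep out an irreducible surface $S$ which spans the $\bP^3$ of quadrics containing the curve. Moreover, the closure of the points $(\det\mu,\rho(\mu))$ and $(\det\mu,\rho(\mu^T))$ contains the curve $C_i\subset\bP^4$. To see this, send $(s,t)$ to infinity along a line in the first example, and send $s$ to infinity in the second. In particular, these points span $\bP^8$.

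\subsection{Proof of Proposition~\ref{prop:basis}}

Let $N\subset\bA^{16}_\bZ$ be the open set of matrices $M$ for which $L_M$ is a line bundle. It parametrizes acyclic line bundles $L$ with an isomorphism $\pi_*L\cong\cO(-1)^2$, so it is smooth over $R$. We have two vectors of nine functions on $N$: the coordinates $\phi$ of $\theta_{L_M}$ in the basis $z,q_i,g_i,v$, and $\psi=(\det\mu,\rho(\mu))$. In both cases, the entries are homogeneous in $M$ of degrees $0,2,2,2,3,3,3,3,4$. For a smooth curve in any characteristic, $\phi$ is a basis for the space $\rH^0(3\Theta)$ of functions on $\rJ^1(C)$ with at most a triple pole along $\Theta$.

We claim that the entries of $\psi$ lie in $\rH^0(3\Theta)$ for the generic curve. For every $L\in\rJ^1(C)$, the multiplication map
\[
\rH^0(L\otimes\omega_C)\otimes\rH^0(L^{-1}\otimes\omega_C^2)\to\rH^0(\omega_C^3)
\]
is a $2\times2$ matrix $\mu_L$ of linear forms. For $L=L_M$ it is $\mu^\#$ in suitable bases, since $L_M\otimes\omega_C$ is the cokernel of $\mu$ and the image of $\mu^\#$. The coefficients $e,p$ of $\det\mu_L$ are sections of a line bundle numerically equivalent to $2\Theta$, and $d$ and $\nu(\mu_L)$ are sections of its square. As $e$ does not vanish outside $\Theta$, its divisor is $2\Theta$. For $L\in\Theta$, we have $\mu_L=(u_iu_j\ell)$ with $\ell$ linear in $u_0,u_1$. This matrix is symmetric, so $\nu(\mu_L)=0$ and $d=0$. Hence $p/e$, $d/e^2$ and $\nu/e^2$ have at most triple poles, which proves the claim.

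Next, the entries of $\psi$ are linearly independent on the fiber of $N$ over each height $1$ prime of $R$. They are independent for $C_1$ by Example~\ref{ex:1}. Since $N$ is flat over $R$, they are independent for any curve which specializes to $C_1$, and this covers the primes generated by a prime number. The other height $1$ primes give reduced curves in characteristic $0$. There, $\psi$ has the same span as $1,p,d,\nu$, because $2\nu_4+\sum h_i\nu_i=\Tr\mu(\nu)=0$. This span is unaffected by a change of coordinates, so Lemma~\ref{lem:degen} applies.

It follows that $\phi=T\psi$ for a matrix $T$ over the fraction field of $R$. A pole of $T$ along a height $1$ prime would give a linear relation on that fiber, so $T$ has entries in $R$. Its determinant has weight $0$, so it is an integer. It is nonzero in every characteristic, because $\phi$ is independent on smooth curves. So $T\in\GL_9(R)$, and it gives the required change of basis. \qed

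\subsection{Proof of Proposition~\ref{prop:unique}}

By Proposition~\ref{prop:basis} and Lemma~\ref{lem:Phi}(c), $Y_C$ is singular along $Z_C$. Acyclic line bundles deform with the curve. So in a degeneration from $C$ to $C'$, hyperplanes containing $Z_C$ and cubics singular along $Z_C$ specialize to those of $Z_{C'}$. By Lemma~\ref{lem:degen}, we may assume that we are in Example~\ref{ex:1} or \ref{ex:2}. There we have seen that $Z_C$ spans $\bP^8$ and contains $C\subset\bP^4$.

Let $G$ be a cubic which is singular along $Z_C$. Its restriction to $\Sigma$ vanishes twice along the quadric section $C$, so it is zero. Hence $G|_{\bP^4}=r_4P+G'(r_0,\dots,r_3)$, with $P$ in the net. The partial derivatives of this form vanish on $C$ and have no $r_4^2$ term, so they belong to the net. This forces $P=0$. Then $G'$ is singular along the twisted cubic, so it vanishes on all secant lines and is zero.

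So $G$ has degree at most $2$ in $r$. Its derivatives with respect to $e$ and $p$ vanish on $C$. Hence its quadratic part is $\tau(Q_{e,p})(r)$ for an endomorphism $\tau$ of the space of quadrics containing $C$.

Let $Q=\det\mu$ be a general point of $S$. We claim that the vertex of $\tau(Q)$ contains the kernel of $\mu$. In Example~\ref{ex:1}, the affine quadric $G(Q,-)=0$ is singular at $\rho(\mu)$ and $\rho(\mu^T)$, whose difference spans this kernel. In Example~\ref{ex:2}, the kernel is the tangent plane of $Z_C$, and the claim holds because $G$ lies in the square of the ideal of $Z_C$ at a smooth point.

Thus $\tau(Q)$ is a quadratic form in the entries of $\mu$ which vanishes on $\mu(C)$. This curve is either a sextic on a smooth quadric surface or a conic, so $\tau(Q)$ is a multiple of $Q$. Since $S$ is irreducible and spans $\bP^3$, $\tau$ is a scalar. After subtracting a multiple of $F_C$, we may assume that $\tau=0$.

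Now $G=\sum r_iG_i(e,p)+G_5(e,p)$, and all of the $G_i$ vanish on $S$. So $G$ is divisible by the equation of $S$, which has degree at least $2$. The quotient has degree at most $1$. It vanishes at the points given in the examples, since $S$ is generically smooth. These points span $\bP^8$, so $G=0$. \qed

\subsection{Proof of Proposition~\ref{prop:sing}}

By the last two propositions, a change of the coordinates $u_0,u_1,y$ induces a linear change of $(e,p,r)$ which respects $Y_C$ and the map $\mu\mapsto(\det\mu,\rho(\mu))$. It acts in the natural way on the quadrics $Q_{e,p}$, and also on $\bP^4$. Indeed, the latter can be checked for a generic curve. There it holds because $C=\Sing(Y_C)\cap\bP^4$ has finitely many automorphisms, while the group of coordinate changes is connected.

Given a singular point $c$ of $C$, choose coordinates so that $c$ is $x=y=0$. Then $h_0=f_0=f_1=0$ and $c=(1:0:0:0:0)\in\bP^4$. Let $\Pi_c$ be the plane on which all coordinates other than $e,p_2,r_0$ vanish. If $\mu(c)=0$, then $\mu$ does not involve $r_0$, so $\rho(\mu)$ is a multiple of $c$. Hence the part of $\Pi_c$ with $e=1$ consists of the points $(\det\mu,\rho(\mu)+\eta)$ where $\mu(c)=0$ and $\eta$ is a multiple of $c$. In particular, $\Pi_c$ is independent of the coordinates.

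First consider a point $(Q,r)$ with $e=1$. By Lemma~\ref{lem:Phi}(b), it can be singular only if $\disc Q=0$. In that case, write $Q=\det\mu$, where the kernel of $\mu$ is the vertex of $Q$, and $\mu$ is symmetric if $Q$ has rank at most $3$. Put $\eta=r-\rho(\mu)$, so that $\Phi(Q,r)=Q(\eta)$. By Lemma~\ref{lem:Phi}(d), the point is singular exactly when
\begin{itemize}
\item $r=\rho(\mu)$ or $r=\rho(\mu^T)$, or
\item $\eta$ represents a point of $\Sigma$ at which $\mu$ vanishes.
\end{itemize}
A point of $\Sigma$ at which $\mu$ vanishes is a singular point of $C$. If there is no such point, multiply $\mu$ by an element of $\SL_2$ to put it in the form $y+M$; this shows that the points in the first case lie in $Z_C$. This proves the proposition where $e\ne0$, and shows that $\Pi_c\subset\Sing(Y_C)$.

Next, consider a singular point with $e=0$ and $p\ne0$. There $\partial F/\partial r_4=d$, so $d=0$. After a change of coordinates, we have $p=(0,0,1)$ and $f_0=0$. The cubic $F$ is homogeneous of degree $12$ for a second grading, in which $h_i,f_i,e,p_i,r_i,r_4$ have degrees $i,i,0,i+2,6-i,6$. By the two gradings, the only monomials which can occur in $F-F_{C_0}$ modulo $(e,p_0,p_1^2)$ are
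\[
h_{i-2}p_2^2r_i,\quad h_{i-1}p_1p_2r_i\quad(i\le3),\qquad
f_0p_2^3,\quad h_0^2p_2^3,\quad f_1p_1p_2^2,\quad h_0h_1p_1p_2^2.
\]
Reading off coefficients from \eqref{eqn:three}, we find that for $e=0$ and $p=(0,0,1)$,
\[
F=r_1r_3-r_2^2-h_0r_2+mh_1r_3,\qquad
\partial F/\partial p_1\equiv f_1\pmod{h_0,r_2,r_3},
\]
for some integer $m$. At a singular point we get $r_3=0$, then $r_2=h_0=0$, and then $f_1=0$. So $x=y=0$ is a singular point $c$ of $C$. The derivatives with respect to $r_3$ and $p_0$ determine $r_1$ and $r_4$ in terms of $r_0$. So our point lies on $\Pi_c$.

It remains to show that $\Sing(Y_C)\cap\bP^4=C$ lies in $Z_C$. Choose a degeneration to $C_1$ or $C_2$, and take the closure in $\bP^8\times\bA^1$ of the family of varieties $Z_C$ over $t\ne0$. Some of its three-dimensional components contain the surfaces of Example~\ref{ex:1} or \ref{ex:2}. Intersect these components with $e=0$. The result has pure dimension $2$, and by what we have shown, each fiber lies in the union of the curve and finitely many lines. So all of its components dominate $\bA^1$. Its special fiber contains $C_1$ or $C_2$, which has degree $6$ and contains no line. Hence the general fiber contains all of $C$. \qed

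\section{Projective duality}\label{sec:duality}

For an integral hypersurface $Y$, let $Y^\vee$ be the closure of the image of its Gauss map. Let $e^*,p_i^*,r_i^*$ be the basis of $\cA_1$ from Proposition~\ref{prop:basis}. These are coordinates on the target of $\theta$, and in them the Gauss map of $Y_C$ is $\nabla F_C$.

\begin{lemma}\label{lem:gauss}
For every $C$, the variety $Y_C^\vee$ is an irreducible component of $D_C$. The Gauss map of $Y_C$ is separable if and only if the characteristic is not $2$.
\end{lemma}

\begin{proof}
Embed $R$ in $\bC$. By Proposition~\ref{prop:unique}, $F$ becomes the classical Coble cubic, so it divides $\Delta(\nabla F)$ by \cite{ortega,minh}. Since $F$ has a coefficient equal to $1$, this divisibility holds over $R$. Hence $Y_C^\vee\subset D_C$ for all $C$.

In the chart $r_4=1$, $Y_{C_0}$ is the graph $e=-H$ of the function $H=d+P$ of $p_0,p_1,p_2,r_0,\dots,r_3$. Its Gauss map is $(1:\nabla H:d-2H)$. Consider the point $p=(1,0,1)$, $r_0=\dots=r_3=0$. The Hessian of $H$ is block diagonal there, with determinant $2$. So the Gauss map is unramified at this point if $2\ne0$. In characteristic $2$, this point is isolated in its fiber: the derivatives $\partial H/\partial r_i$ force $r_0=\dots=r_3=0$, and the other coordinates then determine $p_0$, $p_2$ and $d$. Being unramified and being quasi-finite are open conditions in the family $(th,t^2f)$. So for every $C$ the Gauss map is generically finite, and it is separable if $2\ne0$.

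In characteristic $2$, write $Y_C$ \'etale locally as a graph. The rank of the differential of the Gauss map is the rank of the Hessian of the graphing function. This is an alternating $7\times7$ matrix, so its rank is at most $6$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $C$ is reduced and the characteristic is not $2$, then $\Delta_C$ is irreducible.
\end{proposition}

\begin{proof}
Irreducibility is an open condition, so we may take $C=C_1$. Suppose that $\Delta_C$ factors. Taking the terms of highest weight and using Corollary~\ref{cor:double}, we get a linear factor $\ell$ whose term of highest weight is $z$. The values of $q_i,g_i,v$ at the trivial bundle are elements of $R$ of negative weight, so they vanish. Hence $\ell$ is nonzero at the trivial bundle.

The curve $C_1$ consists of two copies of $\bP^1$ glued along $u_0^3=0$. Restriction to the components gives a smooth map $\Bun(C_1)\to\Bun(\bP^1)^2$, and the product of the two pullbacks of $\zeta$ is an element $z'\in A_1(C_1)$. The divisor of $\zeta$ is irreducible, with generic point $\cO(1)\oplus\cO\oplus\cO(-1)$. It is reduced, by the family $\cE$ in the proof of Lemma~\ref{lem:ribbon}. So $z'$ has a reduced divisor.

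We claim that $\ell$ is a multiple of $z'$. The group $\mathbf{G}_m$ acts on $C_1$ by scaling $u_1$, and both $\ell$ and $z'$ are eigenvectors. A bundle with $z'\ne0$ is given by a gluing matrix $\gamma(\epsilon)\in\SL_3(\bk[\epsilon]/\epsilon^3)$, where $\epsilon=u_0/u_1$. The action contracts $\gamma(\epsilon)$ to $\gamma(0)$, which gives the trivial bundle. The eigenfunction $\ell/z'$ is nonzero there, so it is invariant, and hence constant.

Now $z'$ divides $\Delta_C=(2w-a)^2$. Since its divisor is reduced, $(2w-a)/z'$ is a regular section of $\cL^2$. Then $w\in\Sym^3A_1(C)$, which contradicts Proposition~\ref{prop:ring}.
\end{proof}

\begin{proposition}\label{prop:even}
If $C$ is reduced and the characteristic is $2$, then no quadric contains $Y_C^\vee$.
\end{proposition}

\begin{proof}
We may take $C=C_1$ or $C=C_2$. In characteristic $2$, we have
\[
\frac{\partial P}{\partial r_0}\frac{\partial P}{\partial r_3}+\frac{\partial P}{\partial r_1}\frac{\partial P}{\partial r_2}=d\,(r_0r_3+r_1r_2).
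\]
Since $Y_{C_0}^\vee$ is a hypersurface, it is the quadric $r_0^*r_3^*+r_1^*r_2^*+p_1^*r_4^*=0$, which has weight $-6$. If a quadric contains $Y_C^\vee$, then its part of highest weight contains $Y_{C_0}^\vee$. Every quadratic monomial of weight less than $-6$ is divisible by $r_4^*$. So $r_0^*r_3^*+r_1^*r_2^*$ would vanish at every point of $Y_C^\vee$ with $r_4^*=0$.

On $Y_{C_1}$, take the point with $p_0=p_1=p_2=1$ and all other coordinates zero. On $Y_{C_2}$, take the point with $e=p_0=r_0=1$ and all other coordinates zero. In both cases, \eqref{eqn:three} shows that the tangent hyperplane has $(r_0^*,\dots,r_4^*)=(0,1,1,0,0)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be any curve \eqref{eqn:curve}, in any characteristic. Then $\theta\colon\SU_3(C)\to\bP^8$ is a double cover branched along a sextic $D_C$, and the support of $D_C$ is $Y_C^\vee$ if and only if $C$ is reduced. When $C$ is reduced, the following hold.
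\begin{enumerate}[\rm (a)]
\item $Y_C$ is the unique cubic which is singular along $Z_C$. Its singular locus is the union of $Z_C$ and one plane for each singular point of $C$. If $C$ is smooth, this locus is $\rJ^1(C)$.
\item In characteristic different from $2$, the sextic $D_C$ is integral and $D_C^\vee=Y_C$.
\item In characteristic $2$, $Y_C^\vee$ is a cubic, $D_C=2Y_C^\vee$, and the Gauss map $Y_C\dashrightarrow Y_C^\vee$ is purely inseparable of degree $2$. In particular, $Y_C$ is not reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{cor:double}. If $C$ is not reduced, then the support of $D_C$ is reducible by the same corollary, so it is not the dual of any irreducible variety. Now suppose that $C$ is reduced. Part (a) is Propositions~\ref{prop:unique} and \ref{prop:sing}.

Recall the Monge--Segre--Wallace criterion \cite{kleiman}: a hypersurface $Y$ has separable Gauss map if and only if it is reflexive, meaning that $Y$ and $Y^\vee$ have the same conormal variety. If $2\ne0$, then $D_C=Y_C^\vee$ by Lemma~\ref{lem:gauss} and Proposition~\ref{prop:odd}, and the criterion gives (b).

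In characteristic $2$ we have $\Delta_C=a^2$. By Lemma~\ref{lem:gauss} and Proposition~\ref{prop:even}, the cubic $a$ is irreducible and defines $Y_C^\vee$. Let $m$ be the degree of the Gauss map. The preimage of a general line in the smooth locus of $Y_C$ has length $3m$. Lift the curve and the line to the Witt vectors of $\bk$, so that the generic fibers are a smooth curve and a general line. The preimage is locally cut out by $7$ equations, so it is flat at the points of the special fiber. Its generic fiber has length $6$ by (b). Hence $3m\le6$. Since the Gauss map is inseparable, $m=2$.
\end{proof}

Reflexivity, as in (b) and (c), is the reverse duality referred to in the introduction.

\begin{remark}
The equations $F$ and $w^2-aw+b$ have coefficients in $R$. So over an arbitrary field, Theorem~\ref{thm:main} applies to every geometrically reduced curve \eqref{eqn:curve}, and $Y_C$, $D_C$ and $\theta$ are defined over that field. For smooth $C$, uniqueness shows that $Y_C$ is invariant under the group scheme $\rJ(C)[3]$. In particular, we recover \cite[Theorem 5.4]{RS1}.
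\end{remark}

\begin{remark}\label{rmk:sep}
Let $C$ be a complex stable curve of genus $2$ with a separating node. The identification of theta functions with conformal blocks \cite{BF} gives $\dim A_1(C)=9$, and gives dimension $3$ for each of the two genus $1$ components. So $A_1(C)$ is spanned by products of sections pulled back from the components. These map $\Bun(C)$ into the Segre variety $\bP^2\times\bP^2$, so the theorem cannot be extended to such curves.
\end{remark}

We end by identifying the dual cubic in characteristic $2$. Let $C^{(2)}$ and $C^{(4)}$ be the curves obtained by raising the coefficients of \eqref{eqn:curve} to the second and fourth powers.

\begin{theorem}\label{thm:frobenius}
Let $C$ be a smooth curve of genus $2$ in characteristic $2$. Then the reduced branch locus $Y_C^\vee$ is projectively equivalent to $Y_{C^{(2)}}$, so its singular locus is isomorphic to $\rJ^1(C^{(2)})$. The double dual $Y_C^{\vee\vee}$ is projectively equivalent to $Y_{C^{(4)}}$, and it is never equal to $Y_C$.
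\end{theorem}

\begin{proof}
The group $\rJ(C)[3]$ and the hyperelliptic involution preserve $Y_C$ and $Y_C^\vee$. So the finite Heisenberg group acts on each of the two cubic equations by a character of $\rJ(C)[3]$. This character is equal to its inverse, so it is trivial. In Schr\"odinger coordinates $x_i$, $i\in\bF_3^2$, the invariant cubics are
\[
G_\beta=\beta_0\sum_ix_i^3+\sum_{j=1}^4\beta_j\sum_{\lambda}\prod_{i\in\lambda}x_i,
\]
where $\lambda$ runs over the three affine lines in the $j$th direction. The same holds in the dual coordinates. Let $G_\beta$ and $G_\alpha$ be the equations of $Y_C$ and $Y_C^\vee$.

Consider the plane of vectors supported on a line $\lambda$ in the $j$th direction. It is fixed pointwise by a nonzero element of $\rJ(C)[3]$, so it does not meet $\Sing(Y_C)=\rJ^1(C)$. On this plane, $\partial G_\beta/\partial x_i=0$ for $i\notin\lambda$. Hence the plane section
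\[
\beta_0(x_1^3+x_2^3+x_3^3)+\beta_jx_1x_2x_3=0
\]
is smooth, where we have numbered the points of $\lambda$. So we may take $\beta_0=1$, and then $\beta_j^3\ne1$.

The Gauss map sends the point $(1,1,0)$ of this section to $(1,1,\beta_j)$, so $\alpha_0\beta_j^3+\alpha_j\beta_j=0$. If $\beta_j\ne0$, this gives $\alpha_j=\alpha_0\beta_j^2$. If $\beta_j=0$, the Gauss map squares the three coordinates, so $\alpha_j(x_1x_2x_3)^2$ vanishes on the Fermat cubic and $\alpha_j=0$. Thus the dual of $G_\beta$ is $G_{\beta^2}$, where powers are taken coordinatewise. Applying the Frobenius automorphism of $\bk$, we see that $G_{\beta^2}$ is the Coble cubic of $C^{(2)}$, and that its dual is $G_{\beta^4}$.

If $Y_C^{\vee\vee}=Y_C$, then $\beta_j^4=\beta_j$ for all $j$. Since $\beta_j^3\ne1$, we get $\beta_1=\dots=\beta_4=0$. But then $Y_C$ is the Fermat cubic, which is smooth.
\end{proof}

\appendix

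\section{Comparison with moduli of sheaves}\label{sec:comparison}

Let $C$ be integral, and let $U$ be the moduli space of semistable torsion-free sheaves of rank $3$ and degree $0$ on $C$. Let $U_0\subset U$ be the closure of the locus of vector bundles with trivial determinant.

\begin{proposition}
$\SU_3(C)$ is the normalization of $U_0$.
\end{proposition}

\begin{proof}
Vector bundles $G$ on $C$ of rank $2m$ and determinant $\omega_C^m$ all have the same class in the Grothendieck group. So the canonical sections $\theta_G$ of $\det\RG(E\otimes G)^{-1}$ are sections of a single line bundle on the stack of sheaves, which restricts to $\cL^{2m}$ on $\Bun(C)$. By \cite[Theorem 7.10]{AK}, for suitable $m$ they define a finite map from $U$ to a projective space, which is an immersion on the stable locus. (The theta functions there are attached to maps between sums of line bundles. On a curve, a general such map is fiberwise injective, and $G$ is the dual of its cokernel.)

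Taking $G=(L\oplus(L^{-1}\otimes\omega_C))^{\oplus m}$ gives the section $(\theta_L\theta_{L^{-1}\otimes\omega_C})^m$. The acyclic line bundles form an irreducible variety, and the $\theta_L$ span $A_1(C)$ by Proposition~\ref{prop:unique}. So these sections have no common zero on $\SU_3(C)$. The $\theta_G$ therefore define a finite map on $\SU_3(C)$, whose image $V$ is also the image of $U_0$. In particular, $\dim U_0=8$.

Since $C$ has planar singularities, vector bundles are dense in the moduli spaces of torsion-free sheaves \cite{rego}. So the strictly semistable locus of $U$ has dimension at most $2+5$, and a general point of $U_0$ is stable. It follows that $V$, $U_0$ and $\Bun(C)$ have the same field of rational functions. The function field of $\SU_3(C)$ lies between those of $V$ and $\Bun(C)$. As $\SU_3(C)$ is normal, it is the normalization of $V$, and hence of $U_0$.
\end{proof}

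\end{document}
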